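\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Var}{Var}

\title[Orthants and motivic real Milnor fibres]{Orthants and the Euler characteristic of motivic real Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Comte and Fichou that the motivic Milnor fibres of a real polynomial have the same Euler characteristics as its closed semialgebraic Milnor fibres. Up to sign, every term of the theorem is the Euler integral of a number of orthants. We obtain this from a count of cells in the plane and a count on a single simplex. No tubular neighbourhood, isotopy, homology theory or valued field enters the comparison.
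\end{abstract}

\maketitle

\section*{Introduction}

Let $f:\R^d\to\R$ be a nonzero polynomial vanishing at the origin, and let $\chi_c$ denote the Euler characteristic with compact supports. The behaviour of $f$ near $0$ can be recorded in two ways. One may cut a small ball by the conditions $f=\pm c$ or $0<\pm f<c$, which gives four semialgebraic Milnor fibres. One may also impose the conditions $=\pm1$, $>0$ or $<0$ on the leading coefficient of $f$ along arcs. This gives four zeta functions, whose limits at infinity provide the motivic real Milnor fibres $S_f^\epsilon$ of Comte and Fichou. The main theorem of their article \cite[Theorem 4.4]{CF} says that, for an isolated singularity, the two constructions agree under $\chi_c$. We reprove all of its equalities here (Theorem \ref{main}). Only the last one needs the singularity to be isolated.

The proof in \cite{CF} lifts the Milnor fibre to a resolution $\sigma$ of $f$. It covers the fibre by overlapping leaves, described by means of tubular neighbourhoods of the strata and Thom's isotopy lemma, then counts the overlaps and removes a collar of the boundary. The relations between the open fibre, the closed fibre and the sphere are taken from the literature. Fichou and Yin \cite{FY} later compared the motivic and topological fibres without resolution, using Hrushovski--Kazhdan integration and its $T$-convex version. A third way to relate such objects is to build a model of the Milnor fibre by real oriented blowings-up, following A'Campo \cite{AC}; see \cite{CFP} for complex functions and \cite{R} for real semistable degenerations.

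Our argument never describes the Milnor fibre on the resolution. We work instead with the open set $\{f\circ\sigma>0\}$, which needs no straightening: near a point $p$ it is already a union of coordinate orthants, say $\omega(p)$ of them. Section \ref{sec1} contains the two counting statements that exploit this. The first (Lemma \ref{plane}) passes from the set $\{f>0\}$ to the Milnor fibres and to the sphere. The second (Proposition \ref{local}) adds up the orthants, and also accounts for the sign between open and closed fibres. Section \ref{sec2} deduces the theorem. For the open and closed fibres $F_1$ and $\bar F_1$ of equation $f=c>0$, the whole proof is the following chain, in which each arrow is multiplication by the indicated sign.
$$
\xymatrix@C=15mm{
\chi_c(S_f^1)\ar@{=}[r] & \int_{\sigma^{-1}(0)}\omega\,d\chi_c \ar[r]^-{(-1)^d} & \chi_c(\{f>0\}\cap B(0,\alpha))\ar[d]^{-1}\\
& \chi_c(\bar F_1) & \chi_c(F_1)\ar[l]_-{(-1)^{d-1}}
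}
$$

Several ingredients are not ours. Integration against $\chi_c$ comes from Viro \cite{V} and Schapira \cite{S}. The statements of Section \ref{sec1} are variants of known identities for the duality, link and specialization operators on constructible functions, and reduction to a simplex is a standard device in that subject. The closest source is McCrory and Parusi\'nski \cite[Propositions 1.2 and 1.8, Appendix]{MP}. Numbers of orthants already occur in the formula of Koike and Parusi\'nski \cite{KP} for zeta functions with signs. What we add is the reduction of the whole theorem to the two counts. We prove both directly, so that none of the calculus of \cite{S,MP} is assumed, and from \cite{CF} we take only definitions.

Throughout, ``for $0<b\ll a\ll1$'' means for all small enough $a>0$ and all $b>0$ below a bound depending on $a$.

\tableofcontents

\section{Euler characteristic near a compact set}\label{sec1}

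\subsection{Semialgebraic preliminaries.}
All sets and maps in this section are semialgebraic. We use cylindrical cell decomposition, the piecewise monotonicity of functions of one variable, and the triangulation of a compact set compatibly with finitely many subsets \cite[Chapters 3 and 8]{vdD}.

If $A$ is partitioned into cells $C$, then $\chi_c(A)=\sum_C(-1)^{\dim C}$. This number is additive and invariant under bijections. A function $h:B\to\Z$ is constructible if it takes finitely many values, each on a semialgebraic set, and its integral is $\int_Bh\,d\chi_c=\sum_j j\,\chi_c(h^{-1}(j))$. For any map $\varphi:A\to B$ one has Fubini's formula
$$\chi_c(A)=\int_B\chi_c(\varphi^{-1}(y))\,d\chi_c(y),$$
the integrand being constructible \cite[Chapter 4, \S2]{vdD}. Projecting along a line and using induction, one sees that a nonempty open convex subset of $\R^k$ has $\chi_c=(-1)^k$, and that a closed simplex has $\chi_c=1$.

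\subsection{A count in the plane.}

\begin{lemma}\label{plane}
Let $X$ be compact, let $u,v:X\to[0,+\infty[$ be continuous with $u^{-1}(0)\subset v^{-1}(0)$, and let $A\subset\{v>0\}$. There is an integer $\lambda$ such that, for $0<b\ll a\ll 1$,
\begin{align*}
\chi_c(A\cap\{u<a\})&=\chi_c(A\cap\{u<a,\ v<b\})=\lambda,\\
\chi_c(A\cap\{u=a\})&=\chi_c(A\cap\{u<a,\ v=b\})=-\lambda.
\end{align*}
\end{lemma}

\begin{proof}
The map $(u,v)$ sends $A$ onto a bounded subset $P$ of the quadrant $\{s>0,\ t>0\}$. Take a cylindrical decomposition of the plane such that $P$ is a union of cells $C$, on each of which $\chi_c(A\cap\{u=s,\ v=t\})$ has a constant value $h_C$. Over a small interval $0<s<a_0$, the cells of $P$ are graphs $t=\xi(s)$ and bands $\zeta(s)<t<\xi(s)$, where $\xi>0$ and $\zeta\ge0$ are continuous. We disregard the other cells.

The compact set $(u,v)(X)$ meets the axis $s=0$ at most at the origin, so all these functions tend to $0$ with $s$. After shrinking $a_0$, each $\xi$ is therefore strictly increasing, and each $\zeta$ is strictly increasing or zero. Let $0<a<a_0$, and let $0<b<\xi(a)$ for all the functions $\xi$.

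If $C$ is a graph, it meets each of $\{s<a\}$ and $\{s<a,\ t<b\}$ in an open arc, and each of $\{s=a\}$ and $\{s<a,\ t=b\}$ in one point. If $C$ is a band, it meets the first two sets in bands, the second one lying between $\zeta$ and $\min(\xi,b)$ over the interval $\{0<s<a,\ \zeta(s)<b\}$. It meets the last two sets in nonempty open intervals, the second one having left end $s=\xi^{-1}(b)$.

In both cases the first two intersections have $\chi_c=(-1)^{\dim C}$ and the last two have $\chi_c=-(-1)^{\dim C}$. Fubini's formula gives the result, with $\lambda=\sum_C(-1)^{\dim C}h_C$.
\end{proof}

\begin{definition}
Let $X$ be compact, $K\subset X$ closed and $A\subset X$ arbitrary. Choose a continuous function $u\ge 0$ on $X$ with zero set $K$, and put
$$\lambda_K(A)=\chi_c(A\cap\{u<a\}),\qquad 0<a\ll1.$$
When $K$ is a point $p$ we write $\lambda_p(A)$.
\end{definition}

This number depends neither on $a$ nor on $u$. Indeed, $A\cap K$ always contributes $\chi_c(A\cap K)$. If $v$ is a second choice, then $\{v<b\}\subset\{u<a\}$ for $b\ll a$ by compactness, and the first line of Lemma \ref{plane} applies to $A\setminus K$.

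\begin{remark}\label{chart}
It follows that $\lambda_K(A)$ is invariant under semialgebraic homeomorphisms of the triple $(X,K,A)$, and that $\lambda_p(A)$ may be computed with the small balls of any chart centred at $p$. Suppose that in such a chart $A$ is a union of $r$ of the $2^j$ orthants $\{\pm x_1>0,\dots,\pm x_j>0\}$ of $\R^k$, where $0\le j\le k$. Each orthant meets the ball in a nonempty open convex set, so $\lambda_p(A)=(-1)^kr$.
\end{remark}

\subsection{A count on a simplex.}

\begin{prop}\label{local}
For $X$, $K$ and $A$ as above, the function $p\mapsto\lambda_p(A)$ is constructible and
$$\lambda_K(A)=\int_K\lambda_p(A)\,d\chi_c(p).$$
\end{prop}

\begin{proof}
We may assume that $X$ is a finite simplicial complex in which $K$ and $A$ are unions of open simplices. After one barycentric subdivision, a simplex with all its vertices in $K$ lies in $K$. Then $K$ is the zero set of the function $u$ that is affine on each simplex, equal to $0$ at the vertices in $K$ and to $1$ at the others.

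Both sides are additive in $A$, so let $A$ be one open simplex, of dimension $k$. The set $\bar A\cap K$ is either empty or a closed simplex. For $0<a<1$, the set $A\cap\{u<a\}$ is convex and open in $A$, and it is empty exactly when $\bar A\cap K$ is. Hence $\lambda_K(A)=(-1)^k\chi_c(\bar A\cap K)$. Intersecting $A$ with a small ball shows in the same way that $\lambda_p(A)$ is $(-1)^k$ for $p\in\bar A$ and $0$ otherwise. Its integral over $K$ is thus also $(-1)^k\chi_c(\bar A\cap K)$.
\end{proof}

The following classical fact is a special case.

\begin{cor}\label{boundary}
If $W$ is a compact $k$-dimensional manifold with boundary, with semialgebraic charts, then $\chi_c(W\setminus\partial W)=(-1)^k\chi_c(W)$.
\end{cor}

\begin{proof}
Take $X=K=W$ and $A=W\setminus\partial W$. Then $\lambda_K(A)=\chi_c(A)$, and $\lambda_p(A)=(-1)^k$ for every $p\in W$ by Remark \ref{chart}.
\end{proof}

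\section{Motivic and semialgebraic Milnor fibres}\label{sec2}

\subsection{Motivic fibres and orthants.}
We first recall the definitions of \cite{CF}. Let $f\in\R[x_1,\dots,x_d]$ be nonzero, with $f(0)=0$. To the symbols $\epsilon\in\{1,-1,>,<\}$ we attach the sets
$$R_1=\{1\},\quad R_{-1}=\{-1\},\quad R_>=\,]0,+\infty[,\quad R_<=\,]-\infty,0[.$$
Let $X_n^\epsilon$ be the set of $n$-jets of arcs $\gamma$ in $\R^d$ such that $\gamma(0)=0$ and $f(\gamma(t))\equiv at^n \bmod t^{n+1}$ for some $a\in R_\epsilon$. The zeta functions are
$$Z_f^\epsilon(T)=\sum_{n\ge1}[X_n^\epsilon]\,\LL^{-nd}T^n.$$
Their coefficients lie in $(K_0(\Var_\R)\otimes\Z[\frac12])[\LL^{-1}]$, where $\LL=[\A^1]$. Here the class of a variety $V$ subject to one inequality $Q>0$ is by definition
$$\tfrac14[V,\ y^2=Q]-\tfrac14[V,\ y^2=-Q]+\tfrac12[V,\ Q\ne0].$$
Taking $\chi_c$ of real points defines a morphism from this ring to $\Z[\frac12]$, with $\chi_c(\LL)=-1$. The combination above counts a real point of $V$ with weight $1$ if $Q>0$ there, and with weight $0$ otherwise. Its image is therefore $\chi_c(V(\R)\cap\{Q>0\})$.

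Let $\sigma:M\to\A^d$ be an embedded resolution of $f$, as given by Hironaka's theorem. Thus $M$ is smooth, $\sigma$ is projective and is an isomorphism over $\{f\ne0\}$, the divisor $\sum_{i\in\mathcal J}N_iE_i$ of $g=f\circ\sigma$ has simple normal crossings, and $E=\sigma^{-1}(0)$ is the union of the $E_i$ for $i$ in a subset $\mathcal K$ of $\mathcal J$. We keep the same letters for the sets of real points, which embed in a Euclidean space \cite[Theorem 3.4.4]{BCR}. Put $I(p)=\{i;\ p\in E_i\}$ and $E_I^0=\{p;\ I(p)=I\}$, so that the $E_I^0$ with $I\cap\mathcal K\ne\emptyset$ partition $E$. Near a point of $E_I^0$ there are regular local coordinates in which
$$g=w\prod_{i\in I}x_i^{N_i},\qquad w \text{ a unit}.$$
Let $m=\gcd_{i\in I}N_i$. The class $[\widetilde E_I^{0,\epsilon}]$ is obtained, by inclusion--exclusion over finitely many such charts, from the classes of the sets $\{(p,t)\in E_I^0\times\R;\ w(p)t^m\in R_\epsilon\}$.

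\begin{definition}[{\cite[Definition 4.3.1]{CF}}]\label{defS}
The motivic real Milnor fibres of $f$ are
$$S_f^\epsilon=\sum_{I\cap\mathcal K\ne\emptyset}(1-\LL)^{|I|-1}[\widetilde E_I^{0,\epsilon}].$$
\end{definition}

In \cite{CF} this sum arises as $-\lim_{T\to\infty}Z_f^\epsilon(T)$. A reader who prefers to start from the limit may replace the next lemma by Proposition \ref{arcs}.

For $p\in E_I^0$, let $\omega(p)$ be the number of $s\in\{\pm1\}^I$ such that $w(p)\prod_{i\in I}s_i^{N_i}>0$. Near $p$, the set $\{g>0\}$ is the union of the corresponding $\omega(p)$ orthants. The function $\omega$ is constructible and does not depend on the coordinates. We put
$$\Omega=\int_E\omega\,d\chi_c.$$

\begin{lemma}\label{orthants}
One has $\chi_c(S_f^1)=\Omega$ and $\chi_c(S_f^>)=-\Omega$.
\end{lemma}

\begin{proof}
For $p\in E_I^0\subset E$, let $r(p)$ be the number of real roots of $w(p)t^m=1$. If some $N_i$ is odd, then $r(p)=1$, and changing the sign of $s_i$ shows that $\omega(p)=2^{|I|-1}$. If all the $N_i$ are even, then $(r(p),\omega(p))$ is $(2,2^{|I|})$ or $(0,0)$, according to the sign of $w(p)$. So $\omega=2^{|I|-1}r$ on $E_I^0$. Since $\chi_c(1-\LL)=2$, Fubini's formula gives
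$$\chi_c(S_f^1)=\sum_{I\cap\mathcal K\ne\emptyset}2^{|I|-1}\int_{E_I^0}r\,d\chi_c=\Omega.$$
For $S_f^>$, the $r(p)$ roots are replaced by the $r(p)$ open half-lines on which $w(p)t^m>0$, and this changes the sign.
\end{proof}

\subsection{The comparison theorem.}

\begin{notation}
Let $0<c\ll\alpha\ll1$. Write $B$, $\bar B$ and $S$ for the open ball, the closed ball and the sphere of radius $\alpha$ about $0$ in $\R^d$. We set
\begin{gather*}
F_{\pm1}=\{f=\pm c\}\cap B,\\
F_>=\{0<f<c\}\cap B,\qquad F_<=\{-c<f<0\}\cap B,\\
G_>=\{f\ge0\}\cap S,\qquad G_<=\{f\le0\}\cap S.
\end{gather*}
The sets $\bar F_\epsilon$ are defined like the $F_\epsilon$, with $\bar B$ in place of $B$.
\end{notation}

We shall use Sard's theorem in the following form: a polynomial has finitely many critical values on a Nash submanifold of $\R^d$ \cite[Theorem 9.6.2]{BCR}.

\begin{theorem}\label{main}
Let $f:\R^d\to\R$ be a nonzero polynomial with $f(0)=0$. For $\epsilon\in\{1,-1,>,<\}$,
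$$\chi_c(S_f^\epsilon)=\chi_c(\bar F_\epsilon)=(-1)^{d+1}\chi_c(F_\epsilon).$$
If $f$ has no critical point in a punctured neighbourhood of $0$, then also, for $\epsilon\in\{>,<\}$,
$$\chi_c(S_f^\epsilon)=-\chi_c(G_\epsilon).$$
\end{theorem}

\begin{proof}
Changing $f$ into $-f$, we need only treat the symbols $1$ and $>$. Put
$$X=\{|\sigma|\le1\},\qquad A=X\cap\{g>0\},\qquad u=|\sigma|,\qquad v=|g|.$$
The set $X$ is a compact neighbourhood of $E=u^{-1}(0)$ in $M$, and $v$ vanishes on $E$. By Remark \ref{chart}, $\lambda_p(A)=(-1)^d\omega(p)$ for $p\in E$. Hence $\lambda_E(A)=(-1)^d\Omega$ by Proposition \ref{local}, and this is the integer $\lambda$ of Lemma \ref{plane}. For $(a,b)=(\alpha,c)$, the map $\sigma$ sends the four sets of that lemma bijectively onto $\{f>0\}\cap B$, $F_>$, $\{f>0\}\cap S$ and $F_1$. Therefore
\begin{equation}\label{open}
\chi_c(F_>)=(-1)^d\Omega,\qquad \chi_c(F_1)=\chi_c(\{f>0\}\cap S)=(-1)^{d-1}\Omega.
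\end{equation}

Every small $c>0$ is a regular value of $f$ and of $f|_S$. So $\bar F_1$ is a compact $(d-1)$-manifold with boundary, whose interior is $F_1$. Corollary \ref{boundary} and \eqref{open} give $\chi_c(\bar F_1)=\Omega$. As this holds for all small $c$, Fubini's formula for $f:\bar F_>\to\,]0,c[$ gives $\chi_c(\bar F_>)=-\Omega$. With Lemma \ref{orthants} and \eqref{open}, this proves the first assertion.

Under the additional hypothesis, $f^{-1}(0)\setminus\{0\}$ is a regular level of $f$ near $0$, and $|x|^2$ has finitely many critical values on it. For small $\alpha$ it is thus transverse to $S$, so that $0$ is a regular value of $f|_S$. Then $G_>$ is a compact $(d-1)$-manifold with boundary, whose interior is $\{f>0\}\cap S$. Corollary \ref{boundary} and \eqref{open} give $\chi_c(G_>)=\Omega=-\chi_c(S_f^>)$.
\end{proof}

\subsection{Zeta functions under $\chi_c$.}
The proof is now complete. As a complement, we check that $\Omega$ can also be read directly from the arcs, so that neither description of $S_f^\epsilon$ makes us depend on the rationality theorem of \cite{CF}. The formula below is due to Koike and Parusi\'nski \cite{KP}, and the method to Denef and Loeser.

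Let $\nu_i-1$ be the order of $\jac\sigma$ along $E_i$, and let $\sigma_\ell$ be the map induced by $\sigma$ on $\ell$-jets of arcs. We use the change of variables lemma \cite[Lemma 3.4]{DL1}, in its form for smooth varieties \cite[Lemma 2.2]{DL2}: \emph{if $\ell\ge2e$, the set of $\ell$-jets along which $\jac\sigma$ has order $e$ is a union of fibres of $\sigma_\ell$, and on this set $\sigma_\ell$ is a piecewise trivial fibration onto its image with fibre $\A^e$.}

\begin{prop}\label{arcs}
Applying $\chi_c$ to the coefficients, one has
$$\chi_c(Z_f^>(T))=-\chi_c(Z_f^1(T))=\int_E\omega(p)\prod_{i\in I(p)}\frac{T^{N_i}}{T^{N_i}-(-1)^{\nu_i}}\,d\chi_c(p).$$
In particular $-\chi_c(Z_f^1(T))$ tends to $\Omega$, and $-\chi_c(Z_f^>(T))$ to $-\Omega$, as $T\to\infty$.
\end{prop}

\begin{proof}
The bijection $(\gamma,\rho)\mapsto\gamma(\rho t)$ from $X_n^1\times R_>$ to $X_n^>$ gives the first equality.

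Fix $n\ge1$ and $\ell=2n\max_i\nu_i$. Let $X'=X_n^>\times\R^{(\ell-n)d}$ be the set of $\ell$-jets lying over $X_n^>$, and let $Y=\sigma_\ell^{-1}(X')$. Since $\sigma$ is proper, an arc along which $f$ is not identically zero lifts to $M$. So $Y\to X'$ is onto. A jet in $Y$ has an origin $p\in E$, and orders $k_i\ge1$ along the $E_i$, $i\in I(p)$, with $\sum N_ik_i=n$. Along it $\jac\sigma$ has order $e=\sum(\nu_i-1)k_i\le\ell/2$.

For given $p$ and $(k_i)$, the only remaining condition is that the leading coefficients of the $x_i$, $i\in I(p)$, lie in one of the $\omega(p)$ orthants. These jets thus form $\omega(p)$ cells of dimension $\ell d-\sum(k_i-1)$. Fubini's formula, applied to $Y\to X'$ and then to $Y\to E$, gives
\begin{align*}
(-1)^{nd}\chi_c(X_n^>)&=(-1)^{\ell d}\int_Y(-1)^e\,d\chi_c\\
&=\int_E\omega(p)\sum_{\substack{k_i\ge1\\ \sum N_ik_i=n}}\ \prod_{i\in I(p)}(-1)^{\nu_ik_i+1}\,d\chi_c(p).
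\end{align*}
It remains to multiply by $T^n$ and sum the geometric series.
\end{proof}

We end with an example showing that the hypothesis in the second part of Theorem \ref{main} cannot be dropped.

\begin{example}
Let $f(x,y)=x^2$ on $\R^2$, and let $\sigma$ be the blowing-up of the origin. Then $E$ is a circle, with $(N,\nu)=(2,2)$. The strict transform of $\{x=0\}$ has $(N,\nu)=(2,1)$ and crosses $E$ at one point. The function $\omega$ equals $4$ at this point and $2$ on the complementary arc, so $\Omega=4-2=2$ and
$$\chi_c(Z_f^>(T))=\frac{T^2}{T^2-1}\Big(\frac{4T^2}{T^2+1}-2\Big)=\frac{2T^2}{T^2+1}.$$
The fibre $\bar F_1$ consists of two closed segments and $F_1$ of two open ones. Hence $\chi_c(S_f^1)=\chi_c(\bar F_1)=-\chi_c(F_1)=2$, although the singularity is not isolated. But $G_>$ is the whole circle $S$, so $\chi_c(G_>)=0$ while $\chi_c(S_f^>)=-2$.
\end{example}

\end{document}
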